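\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Bet}{\mathrm{B}_{\et}}
\newcommand{\BNis}{\mathrm{B}_{\mathrm{Nis}}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
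\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}

\begin{document}

\title{The $\Aone$-homotopy classification of classifying spaces of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the \'etale classifying spaces of reductive groups, connected or not, up to $\Aone$-weak equivalence over any field of characteristic zero: $\Bet G$ and $\Bet H$ are equivalent exactly when $H$ is a pure inner form of $G$. We then ask whether a base point recovers the group itself. Over number fields and local fields, a connected reductive group is determined by the $\Aone$-homotopy type of the component of the trivial torsor. This is a motivic form of Notbohm's theorem on compact Lie groups. Over any field of characteristic zero, the orthogonal group of an algebra with involution is determined by its pointed \'etale classifying space.
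\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What a classifying space remembers}
In order to study $G$-torsors by $\Aone$-homotopy theory, one replaces the classifying stack of $G$ by its motivic localization $\Lmot\Bet G$. This step discards information. Non-isomorphic torsors become homotopic, unipotent groups disappear, and in characteristic $p$ even $\Bet(\Z/p)$ becomes contractible \cite[\S4.3]{MV}. Elmanto, Kulkarni and Wendt \cite{EKW} showed that, for reductive groups in characteristic zero, the torsors over fields survive: they are the $\Aone$-connected components of $\Bet G$. We ask how much of the \emph{group} survives.

In topology all of it does. By a theorem of Notbohm \cite{Not}, compact Lie groups with homotopy equivalent classifying spaces are isomorphic. Over a field there is one evident loss. If $P$ is a $G$-torsor over $k$, then its automorphism group $G_P$, called a \emph{pure inner form} of $G$, has the same classifying stack as $G$. Our first result says that nothing else is lost. Reductive groups are not assumed to be connected.

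\begin{theorem}[see Theorem~\ref{thm:descent}]\label{thm:A}
Let $G$ and $H$ be reductive groups over a field $k$ of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $H$ is isomorphic to a pure inner form of $G$;
\item $\Bet G$ and $\Bet H$ are $\Aone$-weakly equivalent.
\end{enumerate}
These conditions also hold if $\BNis G$ and $\BNis H$ are $\Aone$-weakly equivalent.
\end{theorem}

Since unipotent radicals are invisible (Remark~\ref{rem:unipotent}), this classifies the spaces $\Bet G$ for all linear algebraic groups in characteristic zero. For instance, the $\Aone$-homotopy type of $\Bet\mathrm{SL}_1(A)$ determines the central simple algebra $A$ up to passing to the opposite algebra (Corollary~\ref{cor:algebras}). Neither the complex realization nor the profinite \'etale homotopy type over $k$ is a complete invariant, see Example~\ref{ex:tori}.

\subsection{Components and base points}
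A difficulty for obstruction theory, pointed out in \cite[Remark 1.7]{EKW}, is that $\Bet G$ has many base points, and the homotopy sheaves depend on which one is chosen. For connected $G$, the component of a torsor $P$ over $k$ is $\BNis G_P$ (Proposition~\ref{prop:ekw}). Over arithmetic fields we determine exactly when two components are equivalent.

\begin{theorem}\label{thm:B}
Let $G$ and $H$ be connected reductive groups over a field $k$ of characteristic zero. Assume one of the following:
\begin{enumerate}
\item $k$ is a number field or a local field;
\item the map $\rH^1(k,G^{\mathrm{sc}})\to\rH^1(k,G^{\mathrm{ad}})$ has trivial image. This holds over every $k$ if $G$ is of inner type $A$.
\end{enumerate}
Then $\BNis G$ and $\BNis H$ are $\Aone$-weakly equivalent if and only if $G\cong H$.
\end{theorem}

The proof uses \'etale characteristic classes, which do not classify torsors over a general field. For orthogonal groups we replace them by the sheaf of components itself.

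\begin{theorem}\label{thm:C}
Let $k$ be a field of characteristic zero and $(A,\sigma)$ a central simple $k$-algebra of degree $n\geq3$ with an orthogonal involution. Let $G$ be one of $\mathrm{O}(A,\sigma)$, $\mathrm{O}^+(A,\sigma)$ and $\mathrm{PGO}^+(A,\sigma)$, and let $H$ be any reductive group. Point $\Bet G$ and $\Bet H$ by the trivial torsors. These pointed spaces are $\Aone$-weakly equivalent if and only if $G\cong H$.
\end{theorem}

In particular, two quadratic forms of dimension $n\geq 3$ give equivalent base points of $\Bet\mathrm{O}(n)$ exactly when they are similar.

\begin{remark}\label{rem:open}
One would like to know whether $\BNis G$ determines $G$ for every connected reductive group over every field of characteristic zero. We do not prove this. Theorem~\ref{thm:A} reduces it to a question about pure inner forms, and Theorems~\ref{thm:B} and~\ref{thm:C} are the partial answers that we obtain. We prove nothing in positive characteristic.
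\end{remark}

\begin{remark}
We review the closest earlier work.
\begin{enumerate}
\item Besides Notbohm's theorem, we use the computation of the space of self-equivalences of the classifying space of a connected compact Lie group, due to Jackowski--McClure--Oliver \cite{JMO92,JMO95} and Dwyer--Wilkerson \cite{DW}; see \cite[Theorem 1.3]{AG}. For $k=\C$, Theorem~\ref{thm:A} follows at once from Notbohm's theorem. Our contribution there is the descent to $k$.
\item Morel and Voevodsky observed that $\Bet G$ is already $\Aone$-local for $\mathbb{G}_m$ and for finite groups of order prime to the characteristic \cite[\S4.3]{MV}. Section~\ref{sec:toral} is a small extension of this.
\item Recovering an isomorphism from an equivalence of \'etale homotopy types is the theme of the anabelian results of Schmidt and Stix \cite{SS}. Those concern varieties over finitely generated fields and use different methods.
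\item Smirnov and Vishik \cite{SV} used $\BNis\mathrm{O}(n)$ to construct invariants of quadratic forms. De Clercq \cite{DC} classified semisimple groups by the motives of their flag varieties. That relation is coarser than isomorphism, already for orthogonal groups \cite{Izh}. On the other hand, Bachmann and Vishik \cite{BV} recover a quadratic form from the motive of its affine quadric.
\end{enumerate}
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:A} has three steps. First, the quotient $S$ of $G$ by its largest connected semisimple subgroup has an $\Aone$-local classifying stack, which is recovered by a universal property. Second, complex realization shows that an equivalence is algebraic on the geometric fibre of $\Bet G\to\Bet S$. Third, we descend this isomorphism along $\Bet S$ by fibrewise profinite completion. The first step is needed because profinite completion does not change the finite centre of a semisimple group, but does change a central torus.
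\end{remark}

\emph{Structure of the paper:} Section~\ref{sec:prelims} collects the results we quote. Section~\ref{sec:toral} recovers the toral quotient, and Section~\ref{sec:descent} proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:arithmetic} and~\ref{sec:orthogonal}. Section~\ref{sec:applications} contains examples.

\section{Preliminaries and notation}\label{sec:prelims}

All fields have characteristic zero. We write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type, and we use the language of $\infty$-categories. A \emph{motivic space} is an $\Aone$-invariant Nisnevich sheaf of spaces on $\Sm_k$, and $\Lmot$ is the localization onto motivic spaces. Presheaves are extended to essentially smooth schemes by filtered colimits. The functor $\Lmot$ is locally cartesian \cite[Proposition 3.15]{Hoy17}: if $X\to Z\leftarrow Y$ are presheaves and $Y$, $Z$ are motivic spaces, then
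\begin{equation}\label{eq:cartesian}
\Lmot(X\times_ZY)\simeq(\Lmot X)\times_ZY .
\end{equation}

A \emph{reductive group} is a linear algebraic group whose identity component is reductive. We write $\Bet G$ for the stack of $G$-torsors on $\Sm_k$, and $\BNis G$ for the substack of Nisnevich-locally trivial torsors. The symbol $\B_\tau G$ stands for either of them. The \'etale sheafification of $\BNis G$ is $\Bet G$. Hence
\begin{equation}\label{eq:test}
\Map(\Lmot\B_\tau G,F)\simeq\Map(\Bet G,F)
\end{equation}
for every $\Aone$-invariant \'etale sheaf $F$. A map $\Bet H\to\Bet G$ is the same as a $G$-torsor $P$ over $k$ together with a homomorphism $H\to G_P$. So the two stacks are isomorphic if and only if $H$ is isomorphic to a pure inner form of $G$.

\subsection{Components}
We use the following form of the main results of \cite{EKW}.

\begin{proposition}\label{prop:ekw}
Let $G$ be a reductive group over $k$.
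\begin{enumerate}
\item For each finitely generated extension $K/k$, the map $\rH^1(K,G)\to\pi_0((\Lmot\Bet G)(K))$ is bijective.
\item If $G$ is connected and $P$ is a $G$-torsor over $k$, the component of $P$ in $\Lmot\Bet G$ is $\Lmot\BNis G_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Propositions 5.5 and 5.7]{EKW}, provided that $G$-torsors on $\Aone_K$ are constant. For connected groups this is the theorem of Raghunathan and Ramanathan \cite{RR}, see \cite[\S3]{EKW}. In general, twist the group so that the fibre at $0$ is trivial. The induced torsor under the component group is constant, hence trivial, and we are reduced to the connected case.

For (2), the sheaf of components is the Nisnevich sheafification $\mathcal{H}^1_{\et}(G)$ of $\rH^1(-,G)$, and it is $\Aone$-invariant \cite[Theorem 5.8]{EKW}. The fibre of $\Bet G\to\mathcal{H}^1_{\et}(G)$ over $P$ is $\BNis G_P$. Now apply \eqref{eq:cartesian}.
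\end{proof}

\begin{lemma}\label{lem:countable}
An equivalence $\Lmot\B_\tau G\simeq\Lmot\B_\tau H$ over $k$ is obtained by base change from an equivalence over a countable subfield. The same holds for pointed equivalences.
\end{lemma}

\begin{proof}
Let $G$ and $H$ be defined over a countable subfield $k_0$. The countable fields $k_i$ between $k_0$ and $k$ form an $\omega_1$-filtered system. Base change along a field extension is essentially smooth, so it commutes with $\Lmot$ \cite[Appendix A]{Hoy15}, and it commutes with $\B_\tau$. Put $X=\B_\tau G$ and $Y=\Lmot\B_\tau H$, both over $k_0$. Then
\[
\Map(X_k,Y_k)=\Map\bigl(X,\ U\mapsto Y(U_k)\bigr),\qquad Y(U_k)=\operatorname*{colim}_iY(U_{k_i}).
\]
The presheaf $X$ takes values in countable groupoids on an essentially countable category, so it is $\omega_1$-compact. Hence $\Map(X_k,Y_k)=\operatorname*{colim}_i\Map(X_{k_i},Y_{k_i})$. Apply this to the equivalence, its inverse and the two homotopies. For base points, take $X=\Spec k_0$.
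\end{proof}

\subsection{Topological input}
For $k\subset\C$, complex realization is the colimit-preserving functor on presheaves that extends $U\mapsto U(\C)$. It preserves finite products, and it inverts both motivic localization and \'etale sheafification \cite{DI}. It sends $\B_\tau G$ to $\B G(\C)$.

A space is \emph{$\pi$-finite} if it is truncated, has finitely many components, and has finite homotopy groups. The profinite completion of a space $X$ is the pro-object in $\pi$-finite spaces corepresenting $V\mapsto\Map(X,V)$. We write $X^\wedge$ for its limit. If $X$ is simply connected of finite type, then $X^\wedge=\prod_pX^\wedge_p$ \cite{Sul}. We also use the profinite Whitehead theorem \cite[Theorem E.3.1.6]{SAG}: a map of pro-objects in $\pi$-finite spaces is an equivalence if it induces an equivalence on limits.

For connected semisimple complex groups $N$ and $N'$, let $\mathrm{Iso}(\B N,\B N')$ be the groupoid of isomorphisms between their classifying stacks. Its objects are the isomorphisms $N\to N'$, and its morphisms are conjugations by elements of $N'(\C)$.

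\begin{proposition}\label{prop:top}
The natural map
\[
\mathrm{Iso}(\B N,\B N')\to\Map\bigl(\B N(\C),\B N'(\C)^\wedge\bigr)
\]
is an equivalence onto a union of components. This union contains every map induced by a homotopy equivalence $\B N(\C)\to\B N'(\C)$.
\end{proposition}

\begin{proof}
Passing to a maximal compact subgroup changes neither the classifying space, nor the centre, nor the outer automorphism group. Every homotopy equivalence between classifying spaces of connected compact Lie groups is homotopic to one induced by an isomorphism, by \cite{Not} and \cite[Corollary 3.7]{JMO95}. This is the second assertion.

For the first, we may assume $N=N'$. Let $Z$ be the centre. By \cite[Theorems 1.3 and 1.4]{DW}, multiplication $Z\times N\to N$ induces an equivalence from $\B Z^\wedge_p$ to the component of the completion map in $\Map(\B N(\C),\B N(\C)^\wedge_p)$. Since $Z$ is finite, $\prod_p\B Z^\wedge_p=\B Z$. So our map is an equivalence on each component. It is injective on components, because an automorphism of the root datum that acts trivially on $\rH^*(\B N(\C),\mathbb{Q}_p)=\mathbb{Q}_p[\mathfrak{t}]^W$ lies in the Weyl group $W$.
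\end{proof}

\section{The toral quotient}\label{sec:toral}

Call a linear algebraic group \emph{toral} if its identity component is a torus. For a reductive group $G$, let $G'$ be the derived group of $G^0$. It is a connected semisimple normal subgroup, and $S_G=G/G'$ is toral.

\begin{lemma}\label{lem:toral}
If $S$ is toral, then $\Bet S$ is $\Aone$-invariant.
\end{lemma}

\begin{proof}
Both $U\mapsto\Bet S(U)$ and $U\mapsto\Bet S(\Aone_U)$ are \'etale stacks. It suffices to compare them on the strict henselization $R$ of a smooth scheme at a point. The scheme $\Aone_R$ has no non-trivial finite \'etale covers, the torus $S^0_R$ is split, and $\operatorname{Pic}(\Aone_R)=0$. So every $S$-torsor on $\Aone_R$ is trivial. Moreover $S(R[t])=S(R)$, since $R$ is a domain.
\end{proof}

\begin{proposition}\label{prop:toral}
Let $f\colon\Lmot\B_\tau G\to\Lmot\B_\tau H$ be an equivalence. There is an isomorphism of stacks $\Bet S_G\simeq\Bet S_H$ over which $f$ lies.
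\end{proposition}

\begin{proof}
Let $S$ be toral. A homomorphism from $G$ to a pure inner form of $S$ kills $G'$. By Lemma~\ref{lem:toral} and \eqref{eq:test},
\[
\Map(\Lmot\B_\tau G,\Bet S)\simeq\Map(\Bet G,\Bet S)\simeq\Map(\Bet S_G,\Bet S).
\]
Thus $\Lmot\B_\tau G\to\Bet S_G$ is initial among maps to classifying stacks of toral groups. The same holds for $H$, and the claim follows.
\end{proof}

\section{Descent of isomorphisms}\label{sec:descent}

In this section $k$ is a subfield of $\C$, the group $S$ is toral, and $\cB=\Bet S$. The trivial torsor gives an \'etale-locally surjective map $\Spec k\to\cB$ and a geometric point $x\colon\Spec\C\to\cB$. Products and internal mapping objects $\uHom$ are formed in \'etale sheaves over $\cB$.

\begin{definition}
An \'etale sheaf $F\to\cB$ is \emph{finite} if its pullback to $\Spec k'$ is the constant sheaf on a $\pi$-finite space, for some finite extension $k'/k$. We write $F_x$ for its fibre at $x$, and $\Fin(\cB)$ for the $\infty$-category of finite sheaves.
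\end{definition}

This category is essentially small and is closed under finite limits and $\uHom$. The functor $F\mapsto F_x$ preserves both.

Call $\cZ\to\cB$ a \emph{semisimple gerbe} if its pullback to some finite extension $k'$ is $\Bet N$, with $N$ connected semisimple. Its geometric fibre is then $\B N_\C$, once $k'$ is embedded in $\C$.

\begin{lemma}\label{lem:finite}
Let $F\in\Fin(\cB)$.
\begin{enumerate}
\item The sheaf $F$ on $\Sm_k$ is $\Aone$-invariant.
\item If $\cZ$ is a semisimple gerbe with geometric fibre $\B N$, then $\uHom(\cZ,F)$ is finite, with fibre $\Map(\B N(\C),F_x)$.
\end{enumerate}
In (2), the value at $x$ of a map $\cZ\to F$ is obtained by taking its complex realization and passing to homotopy fibres over $\B S(\C)$.
\end{lemma}

\begin{proof}
Let $V$ be $\pi$-finite, and let $R$ be the strict henselization of a smooth scheme at a point. A map of connected normal schemes induces an equivalence on sections of the constant sheaf $V$ if it is an isomorphism on fundamental groups and on cohomology with finite locally constant coefficients. This follows from the Postnikov tower of $V$.

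(1) We have $\cB(R)\simeq\cB(R[t])$ by Lemma~\ref{lem:toral}, and the sheaf $F$ is constant over $R$. The map $\Aone_R\to\Spec R$ satisfies the criterion above, since the characteristic is zero. Hence $F(R)\simeq F(R[t])$. This suffices, as $F$ is truncated.

(2) After pullback to a finite extension of $k$ we may assume that $\cZ=\Bet N$ and that $F$ is constant with value $V$. We must study the sheaf $U\mapsto\Map(U\times\Bet N,V)$. The maps $N^m_R\to N^m_{\bar k}$ and $N^m_\C\to N^m_{\bar k}$ satisfy the criterion, by smooth base change. Take the limit over the nerve of $N$, which is a finite limit because $V$ is truncated. It follows that our sheaf is pulled back from the small \'etale site of the field, and that its stalk is $\Map(\Bet N_\C,V)$.

By the comparison theorem \cite[Theorem 12.9]{AM}, in the form given in \cite{Car}, complex realization identifies this stalk with $\Map(\B N(\C),V)$. That space is $\pi$-finite, because $\B N(\C)$ has finite type. So the sheaf becomes constant over a finite extension.

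Finally, a sheaf over $\cB$ is the quotient by $S$ of its pullback to $\Spec k$. Its realization is therefore the homotopy quotient by $S(\C)$ of the realization of that pullback. This gives the last assertion.
\end{proof}

For a semisimple gerbe $\cY$, the functor $F\mapsto\Map_\cB(\cY,F)$ on $\Fin(\cB)$ preserves finite limits. It is thus corepresented by a pro-object $(Y_j)$ of $\Fin(\cB)$, with a universal compatible family of maps $y_j\colon\cY\to Y_j$. The next lemma says that this is a fibrewise profinite completion.

\begin{lemma}\label{lem:fibrewise}
If $\cY$ has geometric fibre $\B N$, then $(Y_{j,x})$ is the profinite completion of $\B N(\C)$.
\end{lemma}

\begin{proof}
For $E,F\in\Fin(\cB)$ we have
\[
\operatorname*{colim}_j\Map_\cB(E,\uHom(Y_j,F))
\simeq\operatorname*{colim}_j\Map_\cB(Y_j,\uHom(E,F))
\simeq\Map_\cB(\cY,\uHom(E,F)).
\]
The last space is $\Map_\cB(E,\uHom(\cY,F))$, and $\uHom(\cY,F)$ is finite by Lemma~\ref{lem:finite}. So the ind-object $(\uHom(Y_j,F))_j$ of $\Fin(\cB)$ is equivalent to $\uHom(\cY,F)$. Take $F$ constant with value $V$ and pass to fibres. We get $\operatorname*{colim}_j\Map(Y_{j,x},V)\simeq\Map(\B N(\C),V)$.
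\end{proof}

\begin{lemma}\label{lem:section}
Let $(Q_j)$ be a pro-object of $\Fin(\cB)$ such that $\lim_jQ_{j,x}$ is contractible. Then $\lim_j\Map_\cB(\cB,Q_j)$ is contractible.
\end{lemma}

\begin{proof}
By the profinite Whitehead theorem, the pro-object $(Q_{j,x})$ is equivalent to a point. Let $F\in\Fin(\cB)$, and consider the map of sheaves
\[
F\to\operatorname*{colim}_j\uHom(Q_j,F).
\]
It is an equivalence on fibres at $x$. After pullback to $\Spec k$, both sides are truncated sheaves coming from the small \'etale site. So the map is an equivalence.

The sheaves $\uHom(Q_j,F)$ are truncated at the same level as $F$. Sections over $\cB$ commute with filtered colimits of uniformly truncated sheaves, since they are a finite limit of sections over the affine schemes $S^m$. Hence
\[
\Map_\cB(\cB,F)\simeq\operatorname*{colim}_j\Map_\cB(Q_j,F).
\]
This says that $(Q_j)$ is equivalent to the terminal object $\cB$ as a pro-object, and the claim follows.
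\end{proof}

By \eqref{eq:test}, a map $f\colon\Lmot\B_\tau G\to\Lmot\B_\tau H$ induces a map $f^*$ on the \'etale cohomology of the classifying stacks, with coefficients in any finite Galois module.

\begin{theorem}\label{thm:descent}
Let $G$ and $H$ be reductive groups over a subfield $k$ of $\C$, and let $f\colon\Lmot\B_\tau G\to\Lmot\B_\tau H$ be an equivalence. There is an isomorphism of stacks $\varphi\colon\Bet G\to\Bet H$ over $k$ such that
\[
\varphi^*=f^*\colon\rH^*_{\et}(\Bet H,M)\to\rH^*_{\et}(\Bet G,M)
\]
for every finite Galois module $M$ over $k$.
\end{theorem}

\begin{proof}
Put $S=S_G$, $\cX=\Bet G$ and $\cY=\Bet H$. By Proposition~\ref{prop:toral} we may regard $\cX$ and $\cY$ as semisimple gerbes over $\cB$, with geometric fibres $\B G'$ and $\B H'$, and $f$ as a map over $\cB$. By Lemma~\ref{lem:finite}(1) and \eqref{eq:test}, we obtain equivalences
\[
f^*\colon\Map_\cB(\cY,F)\to\Map_\cB(\cX,F),
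\]
natural in $F\in\Fin(\cB)$.

Let $y_j\colon\cY\to Y_j$ be the universal family, and put $M_j=\uHom(\cX,Y_j)$. These sheaves are finite by Lemma~\ref{lem:finite}(2). The maps $s_j=f^*y_j$ form a compatible family of sections $\cB\to M_j$.

Let $I\subset\uHom(\cX,\cY)$ be the stack of isomorphisms. Over a large finite extension of $k$ it is the quotient stack $[\mathrm{Isom}(G',H')/H']$, which is a finite disjoint union of copies of $\Bet Z(H')$. The centre $Z(H')$ is finite. Hence $I$ is a finite sheaf, with fibre $\mathrm{Iso}(\B G'_\C,\B H'_\C)$. Composition with $y_j$ defines compatible maps $I\to M_j$. Put
\[
Q_j=I\times_{M_j,\,s_j}\cB .
\]
By Lemmas~\ref{lem:finite} and~\ref{lem:fibrewise}, the space $\lim_jQ_{j,x}$ is the homotopy fibre of
\[
\mathrm{Iso}(\B G'_\C,\B H'_\C)\to\Map\bigl(\B G'(\C),\B H'(\C)^\wedge\bigr)
\]
over the point $(s_{j,x})$.

The complex realization of $f$ is a homotopy equivalence $\B G(\C)\to\B H(\C)$ over $\B S(\C)$. It induces a homotopy equivalence $\B G'(\C)\to\B H'(\C)$ of fibres. By the last assertion of Lemma~\ref{lem:finite}, the point $(s_{j,x})$ is the composite of this equivalence with the completion map. Proposition~\ref{prop:top} now shows that $\lim_jQ_{j,x}$ is contractible.

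By Lemma~\ref{lem:section}, the sheaves $Q_j$ have a compatible family of sections. Such a family consists of an isomorphism $\varphi\colon\cX\to\cY$ over $\cB$ and compatible homotopies $y_j\circ\varphi\simeq f^*y_j$. Any map $u\colon\cY\to F$ to a finite sheaf factors through some $y_j$, so $\varphi^*u\simeq f^*u$. To conclude, take for $F$ the pullback to $\cB$ of the \'etale Eilenberg--Mac Lane sheaf $K(M,i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Pure inner forms have isomorphic classifying stacks, so (1) implies (2). For the remaining assertions, Lemma~\ref{lem:countable} allows us to assume that $k$ is countable. Embed it in $\C$ and apply Theorem~\ref{thm:descent}.
\end{proof}

\begin{remark}\label{rem:unipotent}
Let $G=R_u\rtimes L$ be a Levi decomposition of a linear algebraic group. The fibre of $\Bet G\to\Bet L$ over an $L$-torsor on a smooth affine scheme $U$ is the classifying stack of a twist of $R_u$. This twist is filtered by vector groups, so its torsors on affine schemes are trivial. It is also $\Aone$-contractible over $U$, by the exponential map. Hence $\Bet G\to\Bet L$ is an $\Aone$-weak equivalence. So two linear algebraic groups have equivalent \'etale classifying spaces if and only if their Levi quotients are pure inner forms of each other.
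\end{remark}

\section{Components over arithmetic fields}\label{sec:arithmetic}

For a class $c\in\rH^i_{\et}(\Bet G,M)$ and a $G$-torsor $P$ over $k$, write $c(P)\in\rH^i(k,M)$ for the pullback of $c$. We write $1$ for the trivial torsor. The following lemma is an elementary case of Quillen's theory of elementary abelian subgroups \cite{Qui}.

\begin{lemma}\label{lem:real}
Let $G$ be a reductive group over $\R$ and $P$ a $G$-torsor. If $c(P)=c(1)$ for all $c\in\rH^*_{\et}(\Bet G,\Z/2)$, then $P$ is trivial.
\end{lemma}

\begin{proof}
Let $\Gamma=\mathrm{Gal}(\C/\R)$ and $K=G(\C)\rtimes\Gamma$. The \'etale cohomology of a real variety with finite constant coefficients is the $\Gamma$-equivariant cohomology of its complex points \cite{Cox}. Applied to the nerve of $G$, this gives $\rH^*_{\et}(\Bet G,\Z/2)=\rH^*(\B K,\Z/2)$. Torsors correspond to $G(\C)$-conjugacy classes of involutions in $K\smallsetminus G(\C)$, and evaluation at a torsor is restriction to the subgroup generated by the involution. If $a$ is such an involution then $K=G(\C)\langle a\rangle$, so its conjugacy classes under $G(\C)$ and $K$ agree.

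Suppose that the involutions $a$ and $b$ belonging to $P$ and $1$ are not conjugate. Conjugate both into a maximal compact subgroup $K_c$, and note that $\B K_c\simeq\B K$. Characters separate conjugacy classes of $K_c$. So there is a complex representation in which the $(-1)$-eigenspaces of $a$ and $b$ have different dimensions $m_a$ and $m_b$. Its total Stiefel--Whitney class restricts to $(1+u)^{2m_a}$ and $(1+u)^{2m_b}$ in $\rH^*(\Gamma,\Z/2)=\mathbb{F}_2[u]$. These differ, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f\colon\Lmot\BNis H\to\Lmot\BNis G$ be an equivalence. By Lemma~\ref{lem:countable} it is defined over a countable subfield $k_0$. If $k$ is a number field, take $k_0=k$. Let $\varphi\colon\Bet H\to\Bet G$ be given by Theorem~\ref{thm:descent} over $k_0$, and put $P=\varphi(1)$. Then $H\cong G_P$. It suffices to show that the induced $G^{\mathrm{ad}}$-torsor $\bar P$ is trivial over $k$.

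The space $(\Lmot\BNis G)(k_0)$ is connected \cite[\S2, Corollary 3.22]{MV}, so $f$ preserves the base point up to homotopy. For every finite Galois module $M$ and every $c\in\rH^*_{\et}(\Bet G,M)$ we therefore have
\begin{equation}\label{eq:classes}
c(P)=(\varphi^*c)(1)=(f^*c)(1)=c(1).
\end{equation}
We draw two consequences.

First, let $\mu$ be the kernel of $G^{\mathrm{sc}}\to G^{\mathrm{ad}}$. The obstruction to lifting a $G^{\mathrm{ad}}$-torsor to $G^{\mathrm{sc}}$ defines a class in $\rH^2_{\et}(\Bet G,\mu)$. By \eqref{eq:classes}, the torsor $\bar P$ lifts to $G^{\mathrm{sc}}$. This proves the theorem under hypothesis (2). For inner type $A$ that hypothesis holds by Hilbert's Theorem~90, because $\mathrm{SL}_1(A)\to\mathrm{PGL}_1(A)$ factors through $\mathrm{GL}_1(A)$. It also holds over $\C$, and over $p$-adic fields, where $\rH^1(k,G^{\mathrm{sc}})$ is trivial by Kneser's theorem \cite[Theorem 6.4]{PR}.

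Second, $P$ becomes trivial under every embedding $k_0\to\R$. Indeed, applying \eqref{eq:classes} to induced modules gives the same equality over all finite extensions of $k_0$. It therefore holds over the algebraic closure $R_0$ of $k_0$ in $\R$. The field $R_0$ is real closed, so base change from $R_0$ to $\R$ is bijective on $\rH^*_{\et}(\Bet G,\Z/2)$. Now Lemma~\ref{lem:real} applies. This proves the theorem for $k=\R$.

If $k$ is a number field, the two consequences show that $\bar P$ is trivial over every completion. The Hasse principle for adjoint groups \cite[Theorem 6.22]{PR} shows that $\bar P$ is trivial.
\end{proof}

\section{Orthogonal groups over arbitrary fields}\label{sec:orthogonal}

By Proposition~\ref{prop:ekw}(1), a self-equivalence of $\Lmot\Bet G$ induces a natural bijection of the functor $\rH^1(-,G)$ on finitely generated extensions of $k$. It extends to all field extensions by passing to filtered colimits. For orthogonal groups there are very few such bijections.

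\begin{lemma}\label{lem:quadratic}
Let $K$ be a field and $n\geq3$. For an extension $L/K$, let $\mathcal{Q}(L)$ be one of the following:
\begin{enumerate}
\item[(a)] the set of isometry classes of non-degenerate quadratic forms of dimension $n$ over $L$;
\item[(b)] its subset of forms whose determinant is a fixed class $d\in K^\times/K^{\times2}$.
\end{enumerate}
Let $\Phi\colon\mathcal{Q}\to\mathcal{Q}$ be an injective natural transformation. There are unique $a\in K^\times/K^{\times2}$ and $\varepsilon\in\{0,1\}$, with $\varepsilon=0$ in case (b), such that $\Phi(q)\cong a\det(q)^\varepsilon q$ for all $q$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,n\}$ put $x_J=\prod_{i\in J}x_i$. We use Serre's computation of the Witt invariants of $\mu_2^r$ \cite[Part I, Theorem 27.15]{GMS}: every natural map $(L^\times/L^{\times2})^r\to W(L)$ is uniquely of the form $\sum_Jw_J\langle x_J\rangle$ with $w_J\in W(K)$. Write $\dim w$ for the dimension of the anisotropic form in a Witt class $w$. By Springer's theorem on complete discretely valued fields, the class $\sum_Jw_J\langle t_J\rangle$ over $K((t_1))\cdots((t_r))$ has dimension $\sum_J\dim w_J$.

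In case (a) we obtain
\[
\Phi\langle x_1,\dots,x_n\rangle=\sum_Jw_J\langle x_J\rangle\ \text{ in }W(L),\qquad\sum_J\dim w_J\leq n .
\]
The left side is symmetric in the $x_i$. By uniqueness, $w_J=w_{|J|}$ depends only on the size of $J$. If $w_i=0$ for all $0<i<n$, then $\Phi(q)$ depends only on $\det q$, and $\Phi$ is not injective. For $0<i<n$ we have $\binom ni\geq n$, with equality only for $i=1$ and $i=n-1$. Hence exactly one $w_i$ is non-zero, it has dimension one, and $i$ is $1$ or $n-1$. These two cases give $\varepsilon=0$ and $\varepsilon=1$.

In case (b), put $x_n=dx_1\cdots x_{n-1}$ and take $r=n-1$. We get the same formula and the same inequality, where the sums now run over unordered pairs $\{J,J^c\}$ of complementary subsets and $w_{J^c}=\langle d\rangle w_J$. Again $w_J$ depends only on $|J|$. The number of pairs of sizes $i$ and $n-i$ is $\binom ni$ for $0<i<n/2$, and $\frac12\binom ni$ for $i=n/2$. It equals $n$ for $i=1$. For $2\leq i\leq n/2$ it exceeds $n$, except when $(n,i)=(4,2)$.

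If $w_1\neq0$, the inequality shows that $w_1=\langle a\rangle$ and that no other pairs contribute, as required. Suppose that $w_1=0$. For $n\neq4$ the map $\Phi$ is then constant. For $n=4$ only subsets of even size occur, so $\Phi(tq)=\Phi(q)$ for all scalars $t$. But $tq\not\cong q$ when $q$ is anisotropic and $t$ is a new variable. In both cases $\Phi$ is not injective.

Uniqueness of $(a,\varepsilon)$ follows from uniqueness of the $w_J$.
\end{proof}

Now let $G$ be $\mathrm{O}(A,\sigma)$ or $\mathrm{O}^+(A,\sigma)$. A $G$-torsor $P$ over a field $L$ has an underlying hermitian form $h(P)=\langle s\rangle$ over $(A_L,\sigma)$, where $s\in A_L^\times$ is symmetric \cite[\S29.D]{KMRT}. The class $\Nrd(P):=\Nrd(s)\in L^\times/L^{\times2}$ is well defined. The group $G_P$ is the orthogonal, respectively special orthogonal, group of $h(P)$.

\begin{proposition}\label{prop:similar}
Let $G$ be $\mathrm{O}(A,\sigma)$ or $\mathrm{O}^+(A,\sigma)$, with $\deg A\geq3$. Let $\Phi$ be a natural bijection of $\rH^1(-,G)$ on field extensions of $k$. Then $h(\Phi(P))$ is similar to $h(P)$ for every torsor $P$.
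\end{proposition}

\begin{proof}
Let $X$ be the Severi--Brauer variety of $A$, and $K=k(X)$. On extensions of $K$, Morita equivalence identifies $\rH^1(-,G)$ with one of the functors of Lemma~\ref{lem:quadratic}. It commutes with scaling, and it turns $\Nrd$ into a constant multiple of the determinant. So there are unique $a\in K^\times/K^{\times2}$ and $\varepsilon$, with $\varepsilon=0$ for $\mathrm{O}^+$, such that
\begin{equation}\label{eq:scalar}
h(\Phi(P))\cong a\Nrd(P)^\varepsilon\,h(P)
\end{equation}
for all torsors $P$ over all extensions of $K$.

We claim that $a$ comes from $k$. Formula \eqref{eq:scalar} does not refer to the chosen Morita equivalence. Hence both pullbacks of $a$ to $k(X\times X)$ satisfy it on extensions of that field, and they agree by uniqueness. Compare their valuations along $D\times X$, for $D$ a prime divisor of $X$. This shows that $a$ has even valuation along every $D$, so $a\in\rH^1_{\et}(X,\mu_2)$. That group is $k^\times/k^{\times2}$, because $X_{\bar k}$ is simply connected.

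Let $P$ be a torsor over any extension $L$ of $k$. The hermitian form
\[
h(\Phi(P))\perp-a\Nrd(P)^\varepsilon h(P)
\]
is now defined over $L$, and it is hyperbolic over $L(X)$. By Karpenko's theorem \cite[Theorem 1.1]{Kar}, an orthogonal involution that becomes hyperbolic over the function field of the Severi--Brauer variety is already hyperbolic. Apply this to the adjoint involution on $M_2(A_L)$, whose Severi--Brauer variety has a function field containing $L(X)$. The form is therefore hyperbolic over $L$, and Witt cancellation gives \eqref{eq:scalar} over $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $f\colon\Lmot\Bet G\to\Lmot\Bet H$ be a pointed equivalence. By Lemma~\ref{lem:countable} we may assume $k\subset\C$. Let $\varphi$ be given by Theorem~\ref{thm:descent}, and put $P=\varphi^{-1}(1)$, so that $H\cong G_P$. Then $g=\varphi^{-1}\circ f$ is a self-equivalence of $\Lmot\Bet G$. The induced bijection of $\rH^1(k,G)$ sends $1$ to $P$.

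If $G$ is $\mathrm{O}(A,\sigma)$ or $\mathrm{O}^+(A,\sigma)$, then $h(P)$ is similar to $h(1)$ by Proposition~\ref{prop:similar}. Hence $G_P\cong G$.

Let $G=\mathrm{PGO}^+(A,\sigma)$ and $\widetilde G=\mathrm{O}^+(A,\sigma)$. For odd $n$ these groups coincide, so let $n$ be even. Then $\Bet\widetilde G$ is the fibre of the map $c\colon\Bet G\to K(\mu_2,2)$ that classifies the central extension $\widetilde G\to G$. Here $K(\mu_2,2)$ is the \'etale Eilenberg--Mac Lane sheaf, which is a motivic space. By \eqref{eq:cartesian}, the fibre of $\Lmot\Bet G\to K(\mu_2,2)$ is $\Lmot\Bet\widetilde G$.

Theorem~\ref{thm:descent} gives $g^*c=c$. So $g$ lifts to a self-equivalence $\tilde g$ of $\Lmot\Bet\widetilde G$. By Proposition~\ref{prop:ekw}(1), the torsor $P$ is induced from the $\widetilde G$-torsor $\tilde g(1)$. By Proposition~\ref{prop:similar}, the form $h(\tilde g(1))$ is similar to $\langle1\rangle$, so its adjoint involution is isomorphic to $\sigma$. Thus $G_P\cong G$.
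\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Central simple algebras}
The first application concerns groups of inner type $A$.

\begin{corollary}\label{cor:algebras}
Let $A$ and $A'$ be central simple algebras of degree $n\geq2$ over a field of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $A'$ is isomorphic to $A$ or to $A^{\mathrm{op}}$;
\item $\Bet\mathrm{SL}_1(A)$ and $\Bet\mathrm{SL}_1(A')$ are $\Aone$-weakly equivalent;
\item $\Bet\mathrm{GL}_1(A)$ and $\Bet\mathrm{GL}_1(A')$ are $\Aone$-weakly equivalent;
\item the components of $A$ and $A'$ in $\Lmot\Bet\mathrm{PGL}_n$ are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) makes the groups in question isomorphic. Conversely, (1) follows from $\mathrm{PGL}_1(A)\cong\mathrm{PGL}_1(A')$ \cite[\S26]{KMRT}. By Hilbert's Theorem~90, the groups $\mathrm{SL}_1(A)$ and $\mathrm{GL}_1(A)$ are isomorphic to all their pure inner forms. So (2) and (3) imply (1) by Theorem~\ref{thm:A}. For (4), use Proposition~\ref{prop:ekw}(2) and Theorem~\ref{thm:B}.
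\end{proof}

Thus $\Bet\mathrm{PGL}_2$ over $\mathbb{Q}$ has infinitely many components, and no two of them are equivalent.

\subsection{Quadratic forms}
A quadratic form of dimension $n$ over $k$ is a base point of $\Bet\mathrm{O}(n)$.

\begin{corollary}
Let $q$ and $q'$ be non-degenerate quadratic forms of dimension $n\geq3$ over a field of characteristic zero. The pointed spaces $(\Bet\mathrm{O}(n),q)$ and $(\Bet\mathrm{O}(n),q')$ are $\Aone$-weakly equivalent if and only if $q$ and $q'$ are similar.
\end{corollary}

\begin{proof}
Scaling by a constant is an automorphism of the stack. The converse follows from Propositions~\ref{prop:ekw}(1) and~\ref{prop:similar}.
\end{proof}

By contrast, there are non-similar forms whose projective quadrics have isomorphic motives \cite{Izh}.

\subsection{Comparison with realizations}
Our proof uses both the complex and the \'etale realization, but the equivalence classes of the two realizations do not determine the $\Aone$-homotopy type.

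\begin{example}\label{ex:tori}
Let $k$ be a number field and $L/k$ a cyclic extension of degree $23$. Let a generator of the Galois group act on $\Z[\zeta_{23}]$ by multiplication by $\zeta_{23}$, and let $\mathfrak{a}$ be a non-principal ideal of this ring. Let $T$ and $T'$ be the tori with cocharacter lattices $\Z[\zeta_{23}]$ and $\mathfrak{a}$. Both classifying spaces have complex realization $K(\Z^{22},2)$. Their profinite \'etale homotopy types over $k$ are the Eilenberg--Mac Lane objects of degree two on the Tate modules of the tori. These are equivalent, because $\mathfrak{a}\otimes\widehat{\Z}$ is principal. But $T\not\cong T'$, and a torus has no other pure inner forms. So $\Bet T$ and $\Bet T'$ are not $\Aone$-weakly equivalent.
\end{example}

\end{document}
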